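\documentclass[11pt,a4paper]{article}

\usepackage{mathtools}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Cubic Hypohamiltonian and Hypotraceable Graphs of Arbitrarily Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
{\bf Abstract.} The Coxeter graph is a cubic hypohamiltonian graph of girth $7$, and it has been an open problem whether such graphs can have larger girth. We prove that for every $g$ there is a cubic hypohamiltonian graph of girth at least $g$, and that every sufficiently large even order occurs. Our graphs become bipartite when two edges are removed, which is best possible. We also construct cubic bipartite hypotraceable graphs, again with girth at least $g$ and of every sufficiently large even order. This strengthens Jooken's recent answer to a question of Gr\"otschel. The proofs do not use a computer.
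\end{minipage}
\end{center}

\section{Introduction}

A graph $G$ is \emph{hypohamiltonian} when $G$ has no hamiltonian cycle although $G-v$ has one for each vertex $v$. The same definition with paths in place of cycles gives the \emph{hypotraceable} graphs. This article concerns the girth of the cubic members of these two classes. Background on both can be found in the book of Holton and Sheehan~\cite{HS93}.

The smallest hypohamiltonian graph, Petersen's, has girth $5$, and Thomassen~\cite{Th74} found examples of girth $3$ and $4$. At the other end stands the Coxeter graph, which is cubic and has girth $7$. Tutte~\cite{Tu60} proved in 1960 that it is non-hamiltonian, and it is in fact hypohamiltonian~\cite{Bo72}. In 2011, M\'a\v{c}ajov\'a and \v{S}koviera~\cite{MS11} obtained infinitely many cubic hypohamiltonian graphs of girth $7$. Whether the value $7$ can be exceeded remained open. Goedgebeur and Zamfirescu~\cite{GZ17} gave lower bounds on the order of a hypothetical example of girth $8$ or $9$. Together with Neyt~\cite{GNZ20}, they reached girth $16$ in the wider class of non-hamiltonian graphs whose vertex-deleted subgraphs are all traceable, using vertices of degree $2$.

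Two other old existence problems were recently solved by Jooken. In~\cite{Jo26b} he constructs hypohamiltonian graphs of arbitrarily high connectivity. These are assembled from complete bipartite graphs and so contain $4$-cycles. In~\cite{Jo26a} he answers Gr\"otschel's question whether bipartite hypotraceable graphs exist. The sparsest members of his infinite family have twenty vertices of degree $4$, all other vertices being cubic.

We show that for every $g$ and every sufficiently large even $n$ there are both a cubic hypohamiltonian graph and a cubic bipartite hypotraceable graph of order $n$ and girth at least $g$. To our knowledge, no cubic bipartite hypotraceable graph has been described before.

Non-hamiltonian cubic graphs of large girth are easily obtained by substituting large graphs for vertices. The difficulty here is that the removal of any one vertex of any substituted piece has to create a hamiltonian cycle. Two earlier ideas help with this. The first is due to Kochol~\cite{Ko96}, who built snarks of large girth from a structure which is derived from the Petersen graph and in which every cycle meets a piece that may be chosen freely. The second appears in~\cite{Jo26b}: if balanced bipartite graphs are arranged in a ring by means of edges joining equal colours, then the removal of a vertex anywhere changes the way in which a spanning cycle must run around the ring.

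In Section~\ref{sec:cells} we construct bipartite pieces of large girth which have all the spanning paths we need, also after the removal of a vertex. The main tool is a routing lemma, proved with permutation groups. In Section~\ref{sec:families} we glue four such pieces into a graph which can be traversed once but not twice, and we derive the two infinite families from it.

All graphs are finite and simple. A \emph{$vw$-path} is a path with end-vertices $v$ and $w$. A \emph{path cover} of a graph is a set of pairwise disjoint paths, each with at least one edge, which together contain all vertices. Bipartite graphs come with a fixed proper colouring in black and white, and are \emph{balanced} if the two colour classes have the same size. Maps are composed from right to left.

\section{Flexible cells of large girth}\label{sec:cells}

A \emph{cell} is a bipartite graph in which two black and two white vertices, its \emph{terminals}, have degree $2$ and all other vertices have degree $3$. Counting edges shows that a cell is balanced. A cell $K$ is \emph{flexible} if the following hold.
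\begin{itemize}
\item[(F1)] Every black terminal is joined to every white terminal by a hamiltonian path of $K$.
\item[(F2)] For each of the two ways of pairing the black terminals with the white terminals, $K$ has a path cover consisting of two paths which join the pairs.
\item[(F3)] For every vertex $z$, the two terminals whose colour differs from that of $z$ are joined by a hamiltonian path of $K-z$.
\end{itemize}
For example, the $4$-cycle is a flexible cell. We call a cell \emph{$g$-wide} if its girth is at least $g$ and any two of its terminals are at distance at least $g-1$. In this section we fix an integer $g\ge 3$ and an even integer $k\ge\max\{g,6\}$, and we construct flexible $g$-wide cells.

\subsection{Routing through layers}

For a digraph $\Delta$, let $Q(\Delta)$ be the bipartite graph with two vertices $x^+$ and $x^-$ for each vertex $x$ of $\Delta$, and with an edge $x^+y^-$ for each arc $xy$. We identify the edges of $Q(\Delta)$ with the arcs of $\Delta$. The \emph{distance} between two arcs is the least distance, in the underlying graph of $\Delta$, from an end of one to an end of the other.

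\begin{lemma}\label{lem:digraph}
For every sufficiently large even $N$ there is an orientation $\Delta$ of a graph of order $N$ and girth at least $g$ such that all in-degrees and out-degrees equal $k$, the graph $Q(\Delta)$ is connected, and some two arcs are at distance at least $g$.
\end{lemma}
\begin{proof}
By a theorem of Erd\H{o}s and Sachs~\cite{ES63}, see also~\cite[Chapter~III.1]{Bo78}, there is a $2k$-regular graph of order $N$ and girth at least $g$ for every sufficiently large even $N$. Such a graph has an orientation with all in-degrees and out-degrees equal to $k$. Among all such orientations of all such graphs, choose $\Delta$ so that $Q(\Delta)$ has as few components as possible. Since the degrees are bounded and $N$ is large, for any two arcs there is a third at distance at least $g$ from both.

Suppose that $Q(\Delta)$ is disconnected. Then there are arcs $xy$ and $x'y'$ at distance at least $g$ which lie in different components of $Q(\Delta)$. Replace them by $xy'$ and $x'y$. A cycle through a new edge contains an old path from $\{x,y\}$ to $\{x',y'\}$, or an old $xy$-path other than the edge $xy$. Hence the girth is still at least $g$. All degrees in $Q(\Delta)$ are even, so it has no bridge, and the replacement merges two of its components. This contradicts the choice of $\Delta$.
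\end{proof}

Fix such a digraph $\Delta$, let $E$ be its set of arcs, and put $Q=Q(\Delta)$. The \emph{layer} $\Lambda$ is a bipartite graph with a white vertex $w(e)$ and a black vertex $b(e)$ for each $e\in E$. It is the disjoint union of $N$ cycles of length $2k$, called \emph{gates}, one for each vertex $x$ of $\Delta$. The gate of $x$ alternates, in some fixed order, between the vertices $w(e)$ with $e$ entering $x$ and the vertices $b(e)$ with $e$ leaving $x$.

The \emph{tube} of length $t$ consists of $t$ disjoint copies of $\Lambda$, with vertices $w_i(e)$ and $b_i(e)$ for $1\le i\le t$, together with the edges $b_i(e)w_{i+1}(e)$ for $e\in E$ and $1\le i<t$. We call these edges \emph{wires}. For $Z,Z'\subset E$, a bijection $\varphi\colon E\setminus Z\to E\setminus Z'$ is \emph{$t$-routable} if this tube has a path cover consisting of a $w_1(e)b_t(\varphi(e))$-path for each $e\in E\setminus Z$. Joining two tubes by wires shows that the composition of a $t$-routable and a $t'$-routable bijection is $(t+t')$-routable.

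A \emph{setting} is a perfect matching $M$ of $\Lambda$, that is, a choice of one of the two perfect matchings of each gate. The remaining edges of $\Lambda$ form a setting $\overline M$. Let $\sigma_M$ be the permutation of $E$ for which $M$ matches $w(e)$ to $b(\sigma_M(e))$.

Let $Z\subset E$ with $|Z|<k$. Add to $\overline M$ the edges of $M$ incident with the vertices $w(e)$, $e\in Z$. No gate is completed, so the result is a path cover of $\Lambda$, which we denote by $\mathcal P(M,Z)$. Its end-vertices are the $w(e)$ with $e\notin Z$ and the $b(e)$ with $e\notin\sigma_M(Z)$. Each of its paths alternates between $\overline M$ and $M$, beginning and ending in $\overline M$, and therefore joins a white vertex to a black one. Thus $\mathcal P(M,Z)$ defines a $1$-routable bijection
\[
\varphi_{M,Z}\colon E\setminus Z\to E\setminus\sigma_M(Z).
\]
Note that $\varphi_{M,\emptyset}=\sigma_{\overline M}$. We say that a sequence of settings $M_1,\dots,M_t$ \emph{carries} $Z$ to $Z'=\sigma_{M_t}\cdots\sigma_{M_1}(Z)$. Composing the corresponding $t$ bijections, we get a $t$-routable bijection $E\setminus Z\to E\setminus Z'$, which we call \emph{induced} by the sequence.

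\begin{lemma}\label{lem:group}
For each $j\in\{0,1,2\}$ there are a set $Z_j\subset E$ of size $j$ and an integer $T_j$ such that every permutation of $E\setminus Z_j$ is induced by a sequence of exactly $T_j$ settings carrying $Z_j$ to itself.
\end{lemma}
\begin{proof}
If $j=0$, let $U=Z_0=\emptyset$. Otherwise take a longest path $q_0q_1q_2\ldots$ in $Q$, let $U=\{q_0,\dots,q_j\}$, and let $Z_j$ consist of the first $j$ edges of this path. The graph $Q-U$ has minimum degree at least $k-3\ge3$. It is also connected. Indeed, for $j>0$ a component not containing $q_{j+1}$ would contain a path on four vertices starting at a neighbour of some $q_i\in U$, and this would give a longer path in $Q$. As $Q$ is bipartite, $E\setminus Z_j$ is precisely the set of edges of $Q$ with an end outside $U$.

Fix a setting $M$. A suitable constant sequence $M,\dots,M$ carries $Z_j$ to itself. Repeating it, we obtain a constant sequence, of length $t\ge1$ say, which moreover induces the identity on $E\setminus Z_j$.

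Suppose that $x^-\notin U$, so that no arc of $Z_j$ enters $x$. In the first layer, the paths in the gate of $x$ are then the single edges of $\overline M$. Change the first setting by choosing the other perfect matching of this gate. The successive images of $Z_j$ stay the same. Since the gate is a cycle of length $2k$, the new sequence induces a $k$-cycle on the arcs entering $x$ and fixes all other arcs. If $x^+\notin U$, then changing the last setting at the gate of $x$ gives in the same way a $k$-cycle on the arcs leaving $x$. So for every vertex $q$ of $Q-U$, some sequence of length $t$ induces a $k$-cycle $c_q$ whose support is the set of edges of $Q$ at $q$. Let $\Gamma$ be the group generated by these cycles.

Let $e=qq'$ be an edge of $Q-U$. The supports of $c_q$ and $c_{q'}$ meet only in $e$, so $c_qc_{q'}c_q^{-1}c_{q'}^{-1}$ is a $3$-cycle with support $\{e,c_q(e),c_{q'}(e)\}$. Conjugating by powers of $c_q$, we find in $\Gamma$ a $3$-cycle with support $\{c_q^i(e),c_q^{i+1}(e),c_{q'}(e)\}$ for every $i$. Because $Q-U$ is connected, the supports of the $3$-cycles in $\Gamma$ form a connected hypergraph on $E\setminus Z_j$. Hence $\Gamma$ contains the alternating group on this set. As $k$ is even, each $c_q$ is an odd permutation, and $\Gamma$ is the full symmetric group.

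There is therefore an $h$ such that every permutation of $E\setminus Z_j$ is a product of exactly $h$ factors, each of which is the identity or one of the $c_q$. Take $T_j=ht$.
\end{proof}

\begin{lemma}\label{lem:routing}
There is an integer $T\ge1$ such that, whenever $|Z|=|Z'|\le2$ and $t\ge T$, every bijection $E\setminus Z\to E\setminus Z'$ is $t$-routable.
\end{lemma}
\begin{proof}
Let $j=|Z|$. By the case $j=0$ of Lemma~\ref{lem:group}, every permutation of $E$ is a product of exactly $T_0$ permutations of the form $\sigma_M$. So there are sequences of $T_0$ settings carrying $Z$ to $Z_j$ and $Z_j$ to $Z'$. Between them we may insert an arbitrary permutation of $E\setminus Z_j$, using $T_j$ settings. This proves the assertion for all sets of size $j$ when $t=2T_0+T_j$. If it holds for all sets of size $j$ and some $t$, then composing with $\varphi_{M,Z}$ shows that it holds for $t+1$.
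\end{proof}

\subsection{Closing the tube}

Let $E_0=\{e_1,e_2\}$ consist of two arcs at distance at least $g$, and let $L\ge 2T$. To the tube of length $L$ add the \emph{return wires} $b_L(e)w_1(e)$ for all $e\in E\setminus E_0$. The result is a cell $K$ of order $2kNL$ with terminals $w_1(e_1)$, $w_1(e_2)$, $b_L(e_1)$ and $b_L(e_2)$.

\begin{theorem}\label{thm:cell}
The cell $K$ is $g$-wide and flexible.
\end{theorem}
\begin{proof}
Let $K^*$ arise from $K$ by adding the two missing return wires. Project $K^*$ to $\Delta$ by sending each gate to its vertex and each wire to its arc. The $2k$ wires at a gate are sent to distinct arcs. Hence a cycle of $K^*$ is either a gate or projects to a closed walk without backtracking in the underlying graph of $\Delta$. In both cases its length is at least $g$. It follows that $w_1(e_i)$ and $b_L(e_i)$ are at distance at least $g-1$ in $K$. A path between any other two terminals projects to a walk from an end of $e_1$ to an end of $e_2$. Thus $K$ is $g$-wide.

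Let $i,j\in\{1,2\}$ and write $E\setminus E_0=\{f_1,\dots,f_m\}$. By Lemma~\ref{lem:routing}, the bijection $E\setminus\{e_{3-i}\}\to E\setminus\{e_{3-j}\}$ given by
\[
e_i\mapsto f_1\mapsto f_2\mapsto\dots\mapsto f_m\mapsto e_j
\]
is $L$-routable. Its path cover and the return wires form a hamiltonian $w_1(e_i)b_L(e_j)$-path, which proves (F1). Extending the bijection by $e_{3-i}\mapsto e_{3-j}$ and applying Lemma~\ref{lem:routing} to the extension proves (F2).

We turn to (F3). Reversing the arcs of $\Delta$ and the order of the layers interchanges the roles of the colours, and Lemma~\ref{lem:routing} remains valid with the same $T$. So we may assume that $z$ is black, say $z=b_h(a)$. We need a hamiltonian $w_1(e_1)w_1(e_2)$-path in $K-z$.

We first describe how to cover layer $h$. Given a setting $M$, define $p,a'\in E$ by $\sigma_{\overline M}(p)=a$ and $\sigma_M(p)=a'$, and note that $a'\ne a$. Let $Z'$ be a set of at most four arcs containing $a$ and $a'$, and put $Z=\sigma_M^{-1}(Z'\setminus\{a,a'\})$. In $\mathcal P(M,Z\cup\{p\})$ the vertex $b(a)$ is an end-vertex, and its neighbour is $w(p)$. Removing $b(a)$ gives a path cover $\mathcal P'(M,Z')$ of $\Lambda-b(a)$ whose end-vertices are the $w(e)$ with $e\notin Z$ and the $b(e)$ with $e\notin Z'$. One of its paths, the \emph{turn}, joins $w(p)$ to another white vertex $w(p')$. Every other path joins a white vertex to a black one.

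\smallskip
\emph{Case 1: $h\le L-T$.} Cover each layer before layer $h$ by a perfect matching, cover layer $h$ by $\mathcal P'(M,\{a,a'\})$, and add all wires between these layers. This gives a path cover of the first $h$ layers without $z$. One path joins two vertices $w_1(d)$ and $w_1(d')$, and the others define a bijection $E\setminus\{d,d'\}\to E\setminus\{a,a'\}$.

Here the turn consists of the three vertices following $z$ on its gate, and replacing $M$ by $\overline M$ reverses the direction in which they are taken. The two possible turns are disjoint. We can therefore choose $M$ so that $\{d,d'\}\ne E_0$. After renaming, $d\notin E_0$ and $d'\ne e_1$. Write $E\setminus(E_0\cup\{d,d'\})=\{f_1,\dots,f_m\}$ and define a bijection $\theta\colon E\setminus\{d,d'\}\to E\setminus E_0$ by
\[
e_1\mapsto f_1\mapsto\dots\mapsto f_m\mapsto d,\qquad\text{and}\qquad e_2\mapsto d'\ \text{ if } d'\ne e_2 .
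\]
At least $T$ layers remain. By Lemma~\ref{lem:routing} we can continue the paths through them, covering all their vertices, so that the path starting at $w_1(e)$ ends at $b_L(\theta(e))$ for each $e\notin\{d,d'\}$. Adding all return wires yields the required path.

\smallskip
\emph{Case 2: $h>L-T$.} Then $h-1\ge T$. Take any setting $M$ and put
\[
\pi=\sigma_M^{L-h},\qquad Z'=\{a,a'\}\cup\pi^{-1}(E_0),\qquad Y=\pi(Z')\setminus E_0 .
\]
With $Z$ as above we have $|Y|=|Z|=|Z'|-2\le2$. Cover layer $h$ by $\mathcal P'(M,Z')$ and, for $1\le i\le L-h$, cover layer $h+i$ by $\mathcal P(M,\sigma_M^{i-1}(Z'))$. Add the wires at all black end-vertices of these covers. In layer $L$ these are the return wires $b_L(e)w_1(e)$ with $e\notin Y\cup E_0$.

Write $E\setminus(Z\cup\{p,p'\})=\{f_1,\dots,f_m\}$. Apart from the turn, we now have for each $i$ a path from $w_h(f_i)$ to a vertex $w_1(f'_i)$, where $\{f'_1,\dots,f'_m\}=E\setminus(Y\cup E_0)$. Apply Lemma~\ref{lem:routing} in the first $h-1$ layers to the bijection $E\setminus Y\to E\setminus Z$ given by
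\[
e_1\mapsto f_1,\qquad f'_i\mapsto f_{i+1}\ \ (1\le i<m),\qquad f'_m\mapsto p,\qquad e_2\mapsto p' .
\]
Adding the wires $b_{h-1}(e)w_h(e)$ for $e\notin Z$ yields the required path.
\end{proof}

\section{Two infinite families}\label{sec:families}

\subsection{Barriers}

In the cells constructed below we distinguish two \emph{left} terminals $\ell,\ell'$ and two \emph{right} terminals $r,r'$, where $\ell,r$ are black and $\ell',r'$ are white. Such a cell $F$ is a \emph{barrier} if the following hold.
\begin{itemize}
\item[(B1)] $F$ has a hamiltonian $\ell r'$-path and a hamiltonian $\ell' r$-path.
\item[(B2)] $F-z$ has a hamiltonian $\ell'r'$-path for every black vertex $z$, and a hamiltonian $\ell r$-path for every white vertex $z$.
\item[(B3)] $F$ has no path cover consisting of two paths, each of which joins a left terminal to a right terminal.
\end{itemize}
Jooken~\cite{Jo26a} uses a graph with these three properties which comes from a graph of Ellingham and Horton~\cite{EH83}. It is not a cell, since two of its terminals have degree $3$.

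Let $A,B,C,D$ be disjoint flexible cells. Take five new black vertices $\ell,r,s,u,v$, five new white vertices $\ell',r',s',u',v'$, and the edges
\[
ss',\quad su',\quad sv',\quad s'u,\quad s'v .
\]
Match the four terminals of each cell to the four vertices listed for it below, always joining opposite colours:
\[
A\colon \ell,\ell',u,u'\qquad B\colon \ell,\ell',v,v'\qquad C\colon r,r',v,u'\qquad D\colon r,r',u,v' .
\]
The result is a cell $F=F(A,B,C,D)$ with terminals $\ell,\ell',r,r'$. Contracting each of $A,B,C,D$ to a vertex of the same name gives a graph on $14$ vertices, the \emph{skeleton} of $F$.

\begin{lemma}\label{lem:barrier}
The cell $F(A,B,C,D)$ is a barrier.
\end{lemma}
\begin{proof}
Consider a trail in the skeleton which joins two terminals of $F$, visits each of the ten new vertices once, and visits each of $A,B,C,D$ once or twice. Suppose that in every visit to a cell, the preceding and the following vertex have opposite colours. By (F1) and (F2), the trail expands to a hamiltonian path of $F$. If it omits one new vertex $z$, it expands in the same way to a hamiltonian path of $F-z$. Finally, let $z$ be a vertex of one of the four cells. By (F3) we get a hamiltonian path of $F-z$ if this cell is instead visited just once, between the two neighbours which have the colour of $z$. The following trails are of these kinds.
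\[
\begin{array}{c|l}
\text{removed vertex} & \text{trail}\\\hline
\text{none} & \ell\,A\,\ell'\,B\,v\,s'\,u\,A\,u'\,s\,v'\,D\,r\,C\,r'\\
s & \ell'\,A\,u\,s'\,v\,C\,u'\,A\,\ell\,B\,v'\,D\,r\,C\,r'\\
u & \ell'\,A\,\ell\,B\,v'\,D\,r\,C\,u'\,s\,s'\,v\,C\,r'\\
\ell & \ell'\,A\,u\,s'\,v\,B\,v'\,s\,u'\,C\,r\,D\,r'\\
\text{a black vertex of } A & \ell'\,B\,\ell\,A\,u\,s'\,v\,B\,v'\,s\,u'\,C\,r\,D\,r'
\end{array}
\]
The skeleton has the automorphisms
\[
(\ell\,\ell')(r\,r')(s\,s')(u\,u')(v\,v')(C\,D),
\]
\[
(u\,v)(u'\,v')(A\,B)(C\,D)\qquad\text{and}\qquad(\ell\,r)(\ell'\,r')(u\,v)(A\,C)(B\,D).
\]
The first interchanges the colours and the other two preserve them. Applying the group they generate to the five trails gives a suitable trail for every case of (B1) and (B2).

For (B3), let $P$ be obtained from the skeleton by removing $\ell,\ell',r,r'$ and adding the edges $AB$ and $CD$. This is the Petersen graph: the vertices of the pentagon $ss'uAu'$ are matched, in this order, to $v',v,D,B,C$, and these induce the pentagram.

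Suppose that (B3) fails. Adding the edges $\ell\ell'$ and $rr'$ to the two paths gives a cycle through all vertices of $F$. After contracting the four cells, it becomes a connected graph $H$ with all degrees even. The vertices $\ell$ and $\ell'$ each have one neighbour in $\{A,B\}$ in $H$. If these neighbours differ, replace the path between them through $\ell$ and $\ell'$ by the edge $AB$. If they coincide, just remove $\ell$ and $\ell'$. Treat $r$ and $r'$ likewise. These operations keep the graph connected and its degrees even. As $P$ is cubic, the outcome is a hamiltonian cycle of $P$, a contradiction.
\end{proof}

Let $F_1,\dots,F_t$ be disjoint barriers, where $F_i$ has terminals $\ell_i,\ell'_i,r_i,r'_i$. Their \emph{chain} is obtained by adding, for $1\le i<t$, the two edges $r_i\ell'_{i+1}$ and $r'_i\ell_{i+1}$. We call each such pair of edges a \emph{junction}. The chain is a cell with terminals $\ell=\ell_1$, $\ell'=\ell'_1$, $r=r_t$ and $r'=r'_t$.

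\begin{lemma}\label{lem:chain}
A chain $X$ of $t\ge3$ barriers satisfies \emph{(B1)} and \emph{(B2)} and is non-hamiltonian. Moreover, every path cover of $X$ whose end-vertices are all terminals of $X$ consists of a single $\ell r'$-path or a single $\ell' r$-path.
\end{lemma}
\begin{proof}
For (B1), join the hamiltonian $\ell_ir'_i$-paths of all barriers, or all their $\ell'_ir_i$-paths. If $z$ is a black vertex of $F_j$, use a hamiltonian $\ell'_jr'_j$-path in $F_j-z$, hamiltonian $\ell'_ir_i$-paths for $i<j$, and hamiltonian $\ell_ir'_i$-paths for $i>j$. White vertices are treated symmetrically, so (B2) holds.

Let $H$ be a hamiltonian cycle of $X$, or the union of a path cover whose end-vertices are terminals. If exactly one of $\ell,\ell'$ is an end-vertex of $H$, then $H$ is a single path from a left terminal to a right terminal. Its ends have opposite colours because $X$ is balanced, as claimed.

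Otherwise both or neither of $\ell,\ell'$ are end-vertices. By parity, the same is true of $r,r'$, and $H$ contains both edges or no edge of each junction. For every $i$, the graph $H\cap F_i$ is thus the union of a path cover of $F_i$ whose end-vertices are both or neither of the left terminals of $F_i$, and both or neither of its right terminals. By (B3), each of these paths has its two ends on the same side. Take such a path in $F_2$. Together with a junction and a path in $F_1$ or $F_3$, it forms a cycle in $H$ which meets only two barriers. This is impossible, since $t\ge3$.
\end{proof}

Call a barrier $F(A,B,C,D)$ a \emph{$g$-barrier} if the flexible cells $A,B,C,D$ are $g$-wide.

\begin{lemma}\label{lem:orders}
Let $g\ge3$.
\begin{itemize}
\item[(i)] A graph obtained from disjoint $g$-barriers by adding a perfect matching on the set of their terminals is cubic and has girth at least $g$.
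\item[(ii)] Every sufficiently large even integer is the sum of the orders of fifteen or more $g$-barriers.
\end{itemize}
\end{lemma}
\begin{proof}
The graph in (i) is clearly cubic. Removing the four flexible cells of every barrier leaves a forest, which consists of the matching and one tree on six vertices for each barrier. So a cycle either lies in a $g$-wide cell or properly contains a path in such a cell between two of its terminals. In both cases it has length at least $g$.

For (ii), choose $k$ and $N$ in Section~\ref{sec:cells} not divisible by $5$, and put $c=2kN$. By Theorem~\ref{thm:cell}, every sufficiently large multiple of $c$ is the order of a flexible $g$-wide cell. Let $n$ be even. Since $\gcd(10,c)=2$, there is a $t$ with $15\le t<15+c$ and $10t\equiv n\pmod c$. If $n$ is large enough, then $n-10t$ is the sum of the orders of $4t$ flexible $g$-wide cells. These give $t$ barriers of total order $n$.
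\end{proof}

\subsection{Cubic hypohamiltonian graphs}

\begin{theorem}\label{thm:hypoham}
For every $g\ge3$ and every sufficiently large even $n$, there is a cubic hypohamiltonian graph of order $n$ and girth at least $g$ which can be made bipartite by removing two edges.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:orders}(ii), there is a chain $X$ of at least three $g$-barriers which has order $n$. Let $G=X+\ell r+\ell'r'$. By Lemma~\ref{lem:orders}(i), $G$ is cubic and has girth at least $g$.

Suppose that $G$ has a hamiltonian cycle $\mathfrak h$. According as $\mathfrak h$ uses none, one or both of the new edges, $\mathfrak h\cap X$ is a hamiltonian cycle of $X$, a hamiltonian path between two terminals of the same colour, or a union of two paths ending in the four terminals. Lemma~\ref{lem:chain} excludes all three. On the other hand, for every vertex $z$, the path in $X-z$ given by (B2) is closed by one of the new edges to a hamiltonian cycle of $G-z$.
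\end{proof}

Two edges cannot be replaced by one in Theorem~\ref{thm:hypoham}. Indeed, suppose that the vertices of a hypohamiltonian graph $G$ are coloured so that no edge has two white ends and at most one edge has two black ends. In each hamiltonian graph $G-z$, the number of black vertices minus the number of white vertices is $0$ or $1$. But its values for a black and a white vertex $z$ differ by $2$.

\subsection{Cubic bipartite hypotraceable graphs}

Jooken~\cite{Jo26a} obtains hypotraceable graphs by placing five graphs with the path properties of Lemma~\ref{lem:chain} on a perfect matching of the Petersen graph. We use his arrangement with our chains, and we include his argument for completeness.

\begin{theorem}\label{thm:hypotr}
For every $g\ge3$ and every sufficiently large even $n$, there is a cubic bipartite hypotraceable graph of order $n$ and girth at least $g$.
\end{theorem}
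\begin{proof}
By Lemma~\ref{lem:orders}(ii), there are disjoint chains $X_0,\dots,X_4$ of total order $n$, each consisting of at least three $g$-barriers. Label the Petersen graph so that its spokes are $x_iy_i$, and orient its other edges as $x_i\to x_{i+1}$ and $y_i\to y_{i+3}$, with indices modulo $5$. Assign the left terminals of $X_i$ to $x_i$ and its right terminals to $y_i$. For each of the ten arcs, join the black terminal assigned to its tail to the white terminal assigned to its head. The resulting graph $G$ is bipartite. By Lemma~\ref{lem:orders}(i), it is cubic and has girth at least $g$.

Suppose that $G$ has a hamiltonian path $\mathfrak p$. There is a set $I$ of three indices $i$ such that $X_i$ contains no end of $\mathfrak p$. For $i\in I$, Lemma~\ref{lem:chain} shows that $\mathfrak p$ uses exactly one arc at $x_i$ and exactly one at $y_i$, and that one of them is outgoing and the other incoming. Label each of these six vertices \emph{out} or \emph{in} accordingly. If an arc joins two of the six vertices, then its tail is labelled \emph{out} exactly when the arc is used, that is, exactly when its head is labelled \emph{in}. So the labels properly colour the subgraph induced by the six vertices. Up to rotation, however, $I$ is $\{0,1,2\}$ or $\{0,1,3\}$, and this subgraph contains the pentagon $x_0x_1x_2y_2y_0$ or $x_0x_1y_1y_3y_0$. Hence $G$ is not traceable.

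Now let $z$ be a vertex of $G$. By rotation we may assume that $z$ lies in $X_0$. Consider the following hamiltonian path of the Petersen graph:
\[
x_3y_3\,y_1x_1\,x_2y_2\,y_0x_0\,x_4y_4\ \text{ if $z$ is black},\qquad
x_2y_2\,y_4x_4\,x_3y_3\,y_0x_0\,x_1y_1\ \text{ if $z$ is white}.
\]
It contains all five spokes and four arcs. The corresponding four edges of $G$ meet $X_0$ in the two terminals whose colour differs from that of $z$. They meet the first and the last chain in one terminal each, and each of the other two chains in a left and a right terminal of opposite colours. Using (B2) in $X_0$ and (B1) in the other chains, we extend them to a hamiltonian path of $G-z$.
\end{proof}

If the girth is of no concern, every flexible cell may be taken to be a $4$-cycle. The barriers then have $26$ vertices, and the last proof gives a cubic bipartite hypotraceable graph of order $390$. For large $g$ we have not tried to keep the orders small. Finally, all our graphs have cycle-separating cuts of four edges. They therefore leave untouched the question of M\'a\v{c}ajov\'a and \v{S}koviera~\cite{MS11} on cyclically $7$-edge-connected cubic hypohamiltonian graphs other than the Coxeter graph.

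\end{document}
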